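# Sharp propagation of chaos in Fisher information for singular kernels, including the 2D vortex model at every viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ diffusions on $\mathbb T^d$ in mean-field interaction, we prove that the relative Fisher information of $k$ particles with respect to the mean-field limit is $O(k^2/N^2)$, pointwise in time and for all $1\le k\le N$. This was known for smooth kernels on bounded time intervals. Here the kernel is the sum of a divergence-free field in $L^{d,\infty}$ and an arbitrary field in $L^q$, $q>\max(d,2)$, with no smallness assumption. If the second part is small and the external field is divergence-free, the bound is uniform in time. In particular it holds uniformly in time for the 2D vortex model at every viscosity, where the sharp rate was open even in relative entropy.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, consider $N\ge2$ exchangeable particles

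$$dX^i_t=\Big(F(X^i_t)+\frac1N\sum_{j=1}^NK_{ij}(X_t)\Big)dt+\sqrt2\,dB^i_t .$$

Here $K_{ij}(x)=K(x_i-x_j)$ for $i\ne j$, and $K_{ii}=K_0$ is any fixed vector, usually $K(0)$ or $0$. The joint law $\mu$ and the mean-field limit $m$ solve

$$\partial_t\mu=\mathcal L\mu:=\Delta\mu-\sum_i\operatorname{div}_i\Big(\big(F(x_i)+\tfrac1N\textstyle\sum_jK_{ij}\big)\mu\Big),\tag{1.1}$$

$$\partial_tm=L^mm,\qquad L^\nu\varphi:=\Delta\varphi-\operatorname{div}\big((F+K*\nu)\varphi\big).\tag{1.2}$$

Let $\mu_k$ be the $k$-particle marginal, $f_k=\mu_k/m^{\otimes k}$ and $f=f_N$. We write $\langle\cdot\rangle$ for integration against the appropriate tensor power of $m=m_t$, and set

$$H_k=\langle f_k\log f_k\rangle,\qquad I_k=\big\langle|\nabla f_k|^2/f_k\big\rangle,\qquad \chi^2_k=\langle(f_k-1)^2\rangle .$$

### Known results

Lacker [13] proved the sharp bound $H_k\le Ck^2/N^2$ for bounded or Lipschitz kernels. Lacker and Le Flem [14] made it uniform in time for weak interactions.

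Grass, Guillin and Poquet [8] proved $H_k+I_k\le C_Tk^2/N^2$ on $[0,T]$ for **smooth** $F$ and $K$, on the torus and, under further assumptions, on $\mathbb R^d$. They leave singular kernels and uniformity in time open. Grass [7] extended the result to non-exchangeable systems, again for smooth kernels and bounded times.

For the vortex model, Jabin and Z. Wang [12] proved $H_k\le C_Tk/N$, and Guillin, Le Bris and Monmarché [10] made this uniform in time. S. Wang [17] obtained $H_k\le Ck^2/N^2$ when $K$ is a bounded field plus a divergence-free field $\operatorname{div}V$ with $\|V\|_\infty<1$. For vortices this is a high-viscosity condition. At arbitrary viscosity he obtained $\chi_k^2\le Ce^{Ck}/N^2$ for short times only, and he left open whether these restrictions can be removed. These entropy arguments control $I_k$ only after integration in time.

Related $L^2$ estimates are in [11] for bounded kernels and in [6] for square-integrable kernels. Uniform-in-time Wasserstein rates for small $L^q$ kernels on $\mathbb R^d$ are in [3].

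### Main result

**Assumption (A).** $F\in C^2$, the density $m_0\in C^2$ is positive, and $K=K_1+K_2$ with

$$K_1\in L^{d,\infty},\quad \operatorname{div}K_1=0,\quad \textstyle\int K_1=0,\qquad K_2\in L^q,\quad \max(d,2)<q<\infty .$$

This covers all bounded measurable kernels. For $d\ge2$ it covers all attractive or repulsive singularities $|x|^{-a}$ with $a<1$. It also covers every multiple of the periodic Biot–Savart kernel, which after a time change is the vortex model at any viscosity.

For singular $K$, $\mu$ denotes the unique energy solution of (1.1). It is the limit of the laws of the mollified systems (Section 2).

**Theorem 1.** Assume (A) and $\mu(0)=m_0^{\otimes N}$.

**(a)** For every $T$ there are $C,c>0$, independent of $k$ and $N$, such that on $[0,T]$

$$H_k+I_k\le C\frac{k^2}{N^2}\quad(1\le k\le N),\qquad \chi_k^2\le C\frac{k^2}{N^2}\quad(1\le k\le cN).$$

**(b)** There is $\varepsilon_*=\varepsilon_*(d,q)>0$ such that, if $\operatorname{div}F=0$ and $\|K_2\|_q\le\varepsilon_*$, then $C$ and $c$ are independent of $T$. The size of $K_1$ is unrestricted.

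**(c)** Statements (a) and (b) also hold for exchangeable data satisfying, at time $0$ and for all $k$,

$$M^{-k}\le\mu_k\le M^k,\qquad \langle f^2+f^{-1}\rangle\le M,\qquad \|\mu_1-m_0\|_2\le M/N .\tag{1.3}$$

The bound on $I_k$ then holds for $t\ge t_0$, for any $t_0>0$, with constants depending also on $M$ and $t_0$. The initial Fisher information may be infinite.

**(d)** The rate is attained. Let $K$ be a nonzero multiple of the Biot–Savart kernel, and let $\mu(0)=m_0^{\otimes N}$ with $m_0$ nonconstant. For each small $t>0$ there is $c_t>0$ such that $\min(H_k,I_k)\ge c_tk^2/N^2$ for all large $N$ and all $2\le k\le N$.

Thus, for i.i.d. data on the torus, the theorem of [8] needs no smoothness of $K$, and it is uniform in time under (b). For the vortex model, the high-viscosity and short-time restrictions of [17] are both removed. We do not treat $\mathbb R^d$, general $W^{-1,\infty}$ kernels, or initial data that are chaotic only in entropy or Fisher information.

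### Method

The proof in [8] differentiates $I_k$, which requires $\nabla K$. We instead bound $-\dot H_k$ and read off $I_k$ from the entropy balance. Equation (1.1) is autonomous, so its solution is analytic in time even for rough $K$. We remove the motion of $m_t$ with a one-particle Markov operator, and prove complex-time bounds that are uniform in $N$. A non-concentration estimate replaces smallness of $K_1$.

Several ingredients come from earlier work:

- the conditional form of the BBGKY hierarchy [13] and the absorption of $I_{k+1}$ [17];
- exponential moments combined with the entropy inequality [12];
- linear correlation functions [16, 6] and time-dependent weights in a hierarchy [2];
- truncation of a hierarchy by a crude a priori bound [11];
- moving exponents [9] and exponential weights [5].

## 2. Preliminaries

We write $\|\cdot\|_p$ for Lebesgue norms, $\|g\|_{(p)}=\langle|g|^p\rangle^{1/p}$ and $\|g\|=\|g\|_{(2)}$. The operator $P_j$ integrates $x_j$ against $m$, and $Q_j=1-P_j$. Constants never depend on $N$, $k$ or $n$. Until Section 9 they may depend on the arbitrary horizon $T$.

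### The kernel

Put $d_*=\max(d,2)$, so that $K\in L^{d_*,\infty}$. If $p'<d_*$, then $\|K1_{|K|>\Lambda}\|_{p'}\le C\Lambda^{1-d_*/p'}$. Splitting $K$ at level $\Lambda$ and optimizing gives

$$\int|K\varphi|\le C\|\varphi\|_1^{1-p'/d_*}\|\varphi\|_p^{p'/d_*}.\tag{2.1}$$

Fix $r\in(2,3]$ with $r\le q$ and $d(\frac12-\frac1r)\le\frac14$. Then

$$\int|K\varphi|\le C\|\varphi\|_r\le C\|\varphi\|_2^{1/2}\|\varphi\|_{H^1}^{1/2},\qquad \int|K\varphi|\le C\|\varphi\|_{W^{1,1}}.\tag{2.2}$$

The last inequality follows from $\int_E|K|\le C|E|^{1-1/d_*}$, the coarea formula and the isoperimetric inequality.

Let $A_{ab}=\Delta^{-1}(\partial_bK_1^a-\partial_aK_1^b)$. This matrix is skew and $K_1^a=\sum_b\partial_bA_{ab}$. By Calderón–Zygmund theory $\nabla A\in L^{d,\infty}$, so $A\in BMO\subset L^q$. (For $d=1$, $K_1=0$.) We have

$$\int gK_1\cdot\nabla h=-\frac12\sum_{a,b}\int A_{ab}(\partial_ah\,\partial_bg-\partial_bh\,\partial_ag).$$

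The bracket has Hardy-space norm at most $C\|\nabla h\|_2\|\nabla g\|_2$ by [4]. Hardy–BMO duality, together with Sobolev's inequality for $K_2$, gives

$$\Big|\int gK\cdot\nabla h\Big|\le C\|\nabla h\|_2\|g\|_{H^1},\qquad \|K_2g\|_2\le\varepsilon\|\nabla g\|_2+C_\varepsilon\|g\|_2 .\tag{2.3}$$

Skew symmetry also gives

$$\operatorname{div}_x\big(m(x)K(x-y)\big)=\operatorname{div}_x\big(m(x)\kappa(x,y)\big),\quad \kappa(x,y)=K_2(x-y)-A(x-y)\nabla\log m(x).\tag{2.4}$$

### The mean-field equation

**Lemma 2.** For all $t\ge0$, $C^{-1}\le m_t\le C$ and $\|m_t\|_{C^2}\le C$. For some $\tau_0>0$, $m$ extends to a bounded holomorphic $C^2$-valued function on the union of the sectors

$$\{s+t:\ 0<|t|<\tau_0,\ |\arg t|<\pi/4\},\qquad s\ge0.$$

Under the hypotheses of Theorem 1(b), $m_t\to1$ in $C^1$ as $t\to\infty$.

*Proof.* Since $K\in L^1$, the map $m\mapsto(F+K*m)m$ is a continuous polynomial on $C^2$. In the sector, $e^{t\Delta}\operatorname{div}$ has norm at most $C|t|^{-1/2}$ on $C^j$. A contraction argument in Duhamel's formula gives a holomorphic local solution, on a sector whose size depends only on the $C^2$ norm of the datum.

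It remains to prove the real-time bounds. The field $K_1*m$ is divergence-free and $\|K_2*m\|_q\le\|K_2\|_q$. Hence $\psi=m^{3/2}$ satisfies $\frac d{dt}\|\psi\|_2^2\le-\|\nabla\psi\|_2^2+C\|\psi\|_2^2$. Nash's inequality and $\int m=1$ then bound $\|m_t\|_3$ uniformly in time.

So the drift $F+K*m$ is bounded, and Aronson's two-sided Gaussian estimates [1] give $C^{-1}\le m\le C$. Duhamel's formula and Gronwall's lemma on unit intervals give the $C^1$ bound and then the $C^2$ bound.

Under (b), with $\mathcal I=\int|\nabla m|^2/m$,

$$\frac d{dt}\int m\log m=-\mathcal I+\int\nabla m\cdot K_2*(m-1)\le-(1-C_{d,q}\|K_2\|_q)\,\mathcal I,$$

because $\|m-1\|_{q'}\le C\|\nabla m\|_1\le C\sqrt{\mathcal I}$. The logarithmic Sobolev and Pinsker inequalities give exponential convergence in $L^1$. Interpolation with the $C^2$ bound gives convergence in $C^1$. ∎

In particular, $m_t^{\otimes k}$ satisfies Poincaré and logarithmic Sobolev inequalities uniformly in $t$ and $k$, and $\|Q_jg\|\le C\|\nabla_jg\|$.

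### Reduction to smooth data

By (2.3), the form of $\mathcal L$ is bounded on $H^1$. It satisfies Gårding's inequality, because $K_1$ does not contribute to its real part. Thus (1.1) has a unique solution in $C_tL^2\cap L^2_tH^1$, the energy solution.

Convolve $K$, $F$, $m_0$ and $\mu(0)$ with heat kernels. The hypotheses are preserved; for (1.3) this is Jensen's inequality. As the mollification is removed, the particle laws converge weakly at each time, by the energy estimate and uniqueness. The mean-field solutions converge in $C^2$, by Duhamel's formula.

The quantities $H_k$, $I_k$ and $\chi_k^2$ are lower semicontinuous under these limits. We therefore assume that all data are smooth. Every constant below is uniform in the mollification.

We use (1.3) only through the following consequences at time $0$, with a larger $M$:

$$\langle f^2+f^{-1}\rangle\le M,\quad \int(\mu^4+\mu^{-4})\le M^N,\quad \|\mu_k\|_3\le M^k,\quad \|\mu_1-m\|_2\le M/N.\tag{2.5}$$

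Put $\sigma=\sigma_t=\min(t,1)$ for i.i.d. data, and $\sigma=1$ otherwise. Call a time **admissible** if $t>0$ in the first case, and if $t\ge t_0$ in the second.

### The equation for the density ratio

Set

$$\tilde K_{ij}=K_{ij}-K*m(x_i),\qquad \delta_i=\frac1N\sum_j\tilde K_{ij},\qquad v=F+K*m-\nabla\log m,$$

and $D_t=\partial_t+\sum_iv(x_i)\cdot\nabla_i$. Since $\partial_tm=-\operatorname{div}(vm)$, we have $\frac d{dt}\langle\Psi\rangle=\langle D_t\Psi\rangle$. If $g\,m^{\otimes N}$ solves (1.1), then

$$\langle h\,D_tg\rangle=-\langle\nabla h\cdot(\nabla g-g\delta)\rangle .\tag{2.6}$$

For $k<N$, let $\rho_x(y)=\mu_{k+1}(x,y)/\mu_k(x)$. The marginal $\mu_k$ solves the Fokker–Planck equation with drift

$$F(x_i)+\frac1N\sum_{j\le k}K_{ij}+\frac{N-k}NK*\rho_x(x_i).$$

So $f_k$ satisfies (2.6) with $\delta_i$ replaced by

$$\frac1N\sum_{j\le k}\tilde K_{ij}+\frac{N-k}N\,K*(\rho_x-m)(x_i).\tag{2.7}$$

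## 3. A two-body lemma and moment bounds

Consider bilinear forms $\mathfrak b$ on $H^1(\mathbb T^d_x\times\mathbb T^d_y)$ such that

$$|\mathfrak b(h,g)|\le\eta\|\nabla_xh\|_2\|g\|_{H^1},\qquad \mathfrak b(h,1)=0\ \text{ if }h=h(x).\tag{3.1}$$

For functions of $n$ particles, $\mathfrak b_{ij}$ means that $\mathfrak b$ acts on $(x_i,x_j)$ and the other variables are integrated against $m$.

**Lemma 3.** Assume (3.1). Let $W>0$ and $\omega\ge1$ satisfy

$$|\log W(x)-\log W(x')|\le C'\min\big(1,\omega(x')/\sqrt n\big)$$

whenever $x$ and $x'$ differ in at most two particles. Then, with $u=Wg$,

$$\Big|\frac1n\sum_{i\ne j}\mathfrak b_{ij}(h,g)\Big|\le C\eta\,\|W^{-1}\nabla h\|\,\big(\|W\nabla g\|+\|\nabla u\|+\|\omega u\|\big).$$

The constant depends only on $d$, $C'$ and the upper and lower bounds of $m$.

*Proof.* On each two-particle fibre, $W$ is comparable to a constant. Poincaré's inequality gives

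$$|\mathfrak b_{ij}(h,g-P_iP_jg)|\le C\eta\|W^{-1}\nabla_ih\|\big(\|W\nabla_ig\|+\|W\nabla_jg\|\big).$$

These terms sum to the required bound by Cauchy–Schwarz.

By Riesz representation, $\mathfrak b(h,1)=\langle\nabla_xh\cdot\Xi\rangle$ with $\|\Xi\|\le C\eta$. By (3.1) we may replace $\Xi$ by $Q_y\Xi$. It remains to bound

$$\sum_i\Big\|\frac1n\sum_{j\ne i}\Xi_{ij}\,WP_iP_jg\Big\|^2 .$$

The hypothesis on $W$ gives $|WP_iP_jg-P_iP_ju|\le Cn^{-1/2}P_iP_j(\omega|u|)$. This error contributes at most $C\eta^2\|\omega u\|^2$.

For distinct $i,j,l$, the centering of $\Xi$ in its second variable gives

$$\big|\langle\Xi_{ij}P_iP_ju\cdot\overline{\Xi_{il}P_iP_lu}\rangle\big|=\big|\langle\Xi_{ij}P_iP_jQ_lu\cdot\overline{\Xi_{il}P_iP_lQ_ju}\rangle\big|\le C\eta^2\|\nabla_lu\|\|\nabla_ju\|.$$

Each term with $j=l$ is at most $C\eta^2\|u\|^2$. Therefore

$$\Big\|\sum_{j\ne i}\Xi_{ij}P_iP_ju\Big\|^2\le C\eta^2n\,(\|u\|^2+\|\nabla u\|^2).$$

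Divide by $n^2$ and sum over $i$. ∎

Put $\mathfrak q(u)=\langle\delta\cdot\nabla|u|^2\rangle$.

**Lemma 4.** There are finitely many real trigonometric functions $\phi_a$ with the following property. If

$$Y_a=N^{-1/2}\sum_j\big(\phi_a(x_j)-\langle\phi_a\rangle\big),\qquad \Theta=\sum_aY_a^2,\qquad \omega=\sqrt{1+\Theta},$$

then $|\mathfrak q(u)|\le\frac12\|\nabla u\|^2+C\|\nabla u\|\|\omega u\|$.

*Proof.* By (2.4), for $j\ne i$ we may replace $\tilde K_{ij}$ in $\mathfrak q$ by $(Q_y\kappa)(x_i,x_j)$. Write $K_2$ and $A$ as trigonometric polynomials plus remainders that are small in $L^q$. This splitting is stable under mollification.

The remainder $\kappa'$ defines the form $\langle g\,\nabla_xh\cdot Q_y\kappa'\rangle$. By the Hölder and Sobolev inequalities, it satisfies (3.1) with $\eta$ as small as we wish. Apply Lemma 3 with $W=1$.

The polynomial part has the form $\sum_ac_a(x)(\phi_a(y)-\langle\phi_a\rangle)$ with bounded $c_a$. Together with the term $j=i$, it contributes at most $C\omega/\sqrt N$ to each $\delta_i$. ∎

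Hoeffding's inequality gives $\langle e^{\vartheta_0\Theta}\rangle\le2$ for some $\vartheta_0\in(0,1]$. The entropy inequality then gives

$$\|\omega h\|^2\le C\big(\operatorname{Ent}(h^2)+\|h\|^2\big),\qquad \operatorname{Ent}(h^2)=\big\langle h^2\log(h^2/\|h\|^2)\big\rangle.\tag{3.2}$$

**Lemma 5.** There is $\gamma\in(0,1)$ such that on $[0,T]$, for all $k\le N$ and $2\le p<\infty$,

$$\langle f^{1+\gamma}+f^{-\gamma}\rangle+H_N+\langle f\omega^2\rangle\le C,\qquad \langle|\log f_k|^p\rangle\le C_p\,\sigma,\tag{3.3}$$

$$\int(\mu_k^4+\mu_k^{-4})\le C^N.\tag{3.4}$$

*Proof.* Let $p(t)\notin[0,1]$, $h=f^{p/2}$ and $Z=\|h\|^2$. By (2.6),

$$\dot Z=\frac{\dot p}p\big(\operatorname{Ent}(h^2)+Z\log Z\big)-4\frac{p-1}p\|\nabla h\|^2+(p-1)\mathfrak q(h).\tag{3.5}$$

For $|p|\le2$, Lemma 4, Young's inequality and (3.2) bound the sum of the last two terms by $C_1p(p-1)(\operatorname{Ent}(h^2)+Z)$.

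Choose $\dot p=-C_1p^2(p-1)$, with $p(0)=2$ or $p(0)=-1$. On $[0,T]$ the exponent stays at a positive distance from $[0,1]$, and

$$\dot Z\le C_1p(p-1)Z(1-\log Z)\le2C_1.$$

This bounds the two moments of $f$, hence $H_N$, and hence $\langle f\omega^2\rangle$ by (3.2).

For the negative exponent $p(t)\in[-1,-\gamma]$, we have $\langle\Phi(f)\rangle=Z-1\le C\sigma$, where $\Phi(x)=x^{p(t)}-1-p(t)(x-1)$. This convex function dominates a multiple of each power $|\log x|^p$, $p\ge2$. Jensen's inequality passes the bound to $f_k$.

Finally, multiply (1.1) by $\mu^3$ or by $\mu^{-5}$. The field $K_1$ drops out, and (2.3) gives $\frac d{dt}\int\mu^{\pm4}\le CN\int\mu^{\pm4}$. Jensen's inequality gives (3.4). ∎

## 4. Non-concentration

This section is what removes the smallness condition on $K_1$.

**Lemma 6.** On $[0,T]$, $\|\mu_k\|_3\le C^k$ for all $k\le N$. For $k\le N/2$,

$$k\int\mu_k\,|K*(\rho_x-m)(x_1)|^2\le\tfrac14I_{k+1}+CH_{2k}+Cke^{-N}.\tag{4.1}$$

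The constants depend on $T$ only through (3.4).

*Proof.* **Step 1: the exceptional set.** For $k\le N/2$ and $x\in\mathbb T^{dk}$, put

$$E=\{y:|K(x_1-y)|>\Lambda\},\qquad \Omega=\{x:\rho_x(E)>\varepsilon\}.$$

We claim that, given $\varepsilon,a>0$, we have $|\Omega|\le e^{-aN}$ once $\Lambda$ is large enough.

Let $\pi$ be the proportion of indices $j>k$ with $x_j\in E$. Then $\rho_x(E)=\mathbb E_\mu[\pi\mid x]$, so $\mu_k(\Omega)\le\frac2\varepsilon\mu(\pi>\varepsilon/2)$. A union bound gives $|\{\pi>\varepsilon/2\}|\le2^N|E|^{\varepsilon N/4}$. By Cauchy–Schwarz and (3.4),

$$|\Omega|^2\le C^N\mu_k(\Omega)\le\varepsilon^{-1}C^N|E|^{\varepsilon N/8}.$$

Since $|E|\le C\Lambda^{-d_*}$, the claim follows. We fix $a$ large enough to dominate the factors $C^N$ below, and always take $\Lambda\ge1/\varepsilon$.

**Step 2: the $L^3$ bound.** Let $\psi=\mu_k^{3/2}$ and $X_k=\int\psi^2$. Multiply the equation of $\mu_k$ by $\mu_k^2$. The terms $K_1(x_i-x_j)$ drop out, and (2.3) gives

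$$\dot X_k\le-\|\nabla\psi\|_2^2+CkX_k+Ck\int\psi^2|K*\rho_x(x_1)|^2 .$$

By (2.1) with $p=3$,

$$|K*\rho_x(x_1)|^2\le2\Lambda^2+C\rho_x(E)^{1/2}\Big(\int\rho_x^3\Big)^{1/d_*}.$$

Apply Hölder's inequality separately on $\Omega^c$ and on $\Omega$. The second part is at most $1\le X_k$, because $\int_\Omega\mu_k^3\le C^N|\Omega|^{1/4}$ and $X_{k+1}\le C^N$. We obtain

$$\dot X_k\le-\|\nabla\psi\|_2^2+Ck\Lambda^2X_k+Ck\sqrt\varepsilon\,X_k^{1-1/d_*}X_{k+1}^{1/d_*},\tag{4.2}$$

with $C$ independent of $\varepsilon$ and $\Lambda$.

On the circle, $\|\varphi\|_\infty^2\le1+2\|\varphi'\|_2$ when $\|\varphi\|_2=1$. Tensorization of entropy therefore gives, for $0<b\le1$,

$$\tfrac12X_k\log X_k\le\int\psi^2\log\frac{\psi^2}{X_k}\le b\|\nabla\psi\|_2^2+kd\big(\tfrac12\log\tfrac1b+C\big)X_k .$$

The first inequality is Jensen's, using $\int\mu_k=1$. If $X_k=V^k$ with $V$ large, the choice $b=C'V^{-1/d}$ with $C'$ a large constant yields $\|\nabla\psi\|_2^2\ge ckV^{1/d}X_k$.

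Choose $\varepsilon$ small, then $\Lambda$, then $V$ large. By (2.5) and (3.4), $X_k<V^k$ holds at time $0$, and at all times when $k>N/2$. At a first time when some $X_k$ reached $V^k$, (4.2) would give

$$\dot X_k\le kX_k\big(-cV^{1/d}+C\Lambda^2+C\sqrt\varepsilon\,V^{1/d_*}\big)<0.$$

This is impossible, so $X_k\le V^k$.

**Step 3: proof of (4.1).** Now put $\psi=\sqrt{\rho_x/m}-1$. Then $\|\psi\|_2\le C$ and $|\rho_x-m|\le C(\psi^2+|\psi|)$. Poincaré's inequality gives $\|\psi\|_{H^1}^2\le CI(\rho_x|m)$. For $x\notin\Omega$ we also have $\int_E\psi^2\le C\varepsilon$.

Take $p'=3d_*/4$. The Gagliardo–Nirenberg inequality gives $\|\psi\|_{2p}\le C\|\psi\|_2^{1/3}\|\psi\|_{H^1}^{2/3}$. By (2.1) and Hölder's inequality,

$$\int_E|K(x_1-y)|(\psi^2+|\psi|)\,dy\le C(\varepsilon^{1/4}+\Lambda^{-1/3})\|\psi\|_{H^1}.$$

Use Pinsker's inequality on $E^c$. For $\varepsilon$ small and $x\notin\Omega$,

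$$|K*(\rho_x-m)(x_1)|^2\le\tfrac14I(\rho_x|m)+4\Lambda^2H(\rho_x|m).$$

Now $\int\mu_kI(\rho_x|m)=I_{k+1}/(k+1)$ and $\int\mu_kH(\rho_x|m)=H_{k+1}-H_k$. These entropy increments increase with $k$, by convexity and exchangeability. Hence $k(H_{k+1}-H_k)\le H_{2k}$.

On $\Omega$, use $|K*(\rho_x-m)|\le C\|\rho_x\|_4$ and

$$\int_\Omega\mu_k\|\rho_x\|_4^2\le|\Omega|^{1/4}\,\|1/\mu_k\|_4\,\|\mu_{k+1}\|_4^2\le e^{-N}.\qquad∎$$

## 5. A moving frame and complex time

Define the correlation functions by $g_0=1$ and

$$g_n=\prod_{i\le n}\Big(\mathrm{Id}-m(x_i)\int dx_i\Big)\mu_n.$$

Each $g_n$ has zero integral in each variable, and

$$\mu_k=\sum_{S\subset[k]}g_{|S|}(x_S)\prod_{i\in[k]\setminus S}m(x_i).\tag{5.1}$$

After division by $m^{\otimes k}$, this is the orthogonal Hoeffding decomposition of $f_k$.

Given functions $\nu,\tilde m$ of integral $1$ and a scalar $\mathsf c\ne0$, let

$$R\varphi=\mathsf c\,\varphi+(\tilde m-\mathsf c\,\nu)\int\varphi .$$

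Thus $R\nu=\tilde m$, and $R$ multiplies functions of zero integral by $\mathsf c$. It is a Markov operator if $\mathsf c>0$ and $\mathsf c\nu\le\tilde m$.

Fix $\lambda\ge\sup_t\|\partial_t\log m\|_\infty$, which is finite by Lemma 2. Set

$$z_k=\sum_{S\subset[k]}\frac{\partial_tg_{|S|}-\lambda|S|\,g_{|S|}}{m^{\otimes|S|}}(x_S).$$

**Lemma 7.** $-\dot H_k\le|\langle z_k\log f_k\rangle|$.

*Proof.* For $\varepsilon\ge0$, take $\nu=m_{t+\varepsilon}$, $\tilde m=m_t$ and $\mathsf c=e^{-\lambda\varepsilon}$. Then $R$ is Markov, so the data processing inequality gives

$$H_k(t+\varepsilon)\ge H\big(R^{\otimes k}\mu_k(t+\varepsilon)\,\big|\,m_t^{\otimes k}\big),$$

with equality at $\varepsilon=0$. By (5.1), the density ratio on the right has derivative $z_k$ at $\varepsilon=0$. Since $\langle z_k\rangle=0$, we get $\dot H_k\ge\langle z_k\log f_k\rangle$. ∎

We will estimate $z_k$ by Cauchy's formula. This requires three tools.

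**A crude bound.** By (2.3), the form of $CN-\mathcal L$ is sectorial with an angle independent of $N$. So $\|e^{t\mathcal L}\|_{2\to2}\le e^{CN|t|}$ in a fixed sector. For real $t\ge0$, the computation for (3.4) gives $\|e^{t\mathcal L}\|_{4\to4}\le e^{CNt}$.

By Stein interpolation, a semigroup that is contractive on $L^4$, and holomorphic and contractive on $L^2$ in a sector, is holomorphic and contractive on $L^3$ in the sector of one third the angle (see [15, Ch. 3]). Together with Lemma 2, this gives $\alpha\in(0,\frac14)$ such that $m$ and $g_n$ are holomorphic at the times $(1+\zeta)t$, for $0<t\le T$ and $|\zeta|<\alpha$. At those times

$$\|g_n\|_3\le C^N.\tag{5.2}$$

**The two-constants theorem.** For every $\varepsilon\in(0,1)$ there is $\beta>0$ with the following property. Let $\Phi$ be a Banach-valued holomorphic function on the unit disc. If $\|\Phi\|\le M_2$ on the disc and $\|\Phi\|\le M_1\le M_2$ on $[0,1)$, then

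$$\|\Phi(\zeta)\|\le M_1^{1-\varepsilon}M_2^{\varepsilon}\qquad(|\zeta|\le\beta).\tag{5.3}$$

Indeed, $\log\|\Phi\|$ is subharmonic, and the harmonic measure of the slit $[0,1)$ tends to $1$ at its tip.

**The conjugated equation.** Fix a base time $s$ and put $\nu_t=m_{s+(1+\zeta)t}$. Choose positive densities $\tilde m_t$ and scalars $\mathsf c_t$. For an initial function $\phi$, define

$$G_t=R_t^{\otimes N}e^{(1+\zeta)t\mathcal L}\phi,\qquad g=G_t/\tilde m_t^{\otimes N}.$$

Write

$$\mathcal L=\sum_iL_i^\nu-\frac1N\sum_{i,j}\operatorname{div}_i\big((K_{ij}-K*\nu(x_i))\,\cdot\big).$$

The transpose of $R$ satisfies $\nabla R^*=\mathsf c\nabla$ and $R^*1=1$. Conjugating each term gives

$$\int h\,\partial_tG=\sum_i\int h\,\mathcal B_iG+\frac1N\sum_{i\ne j}\mathfrak b_{ij}(h,g)+\frac1N\sum_i\mathfrak s_i(h,g).\tag{5.4}$$

In the last two sums the remaining variables are integrated against $\tilde m$, and

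$$\mathfrak b(h,g)=(1+\zeta)\,\mathsf c\iint\nabla_xR_y^*h\cdot\big(K(x-y)-K*\nu(x)\big)\,(R^{-1})^{\otimes2}(g\,\tilde m^{\otimes2}),$$

$$\mathfrak s(h,g)=(1+\zeta)\,\mathsf c\int\nabla h\cdot(K_0-K*\nu)\,R^{-1}(g\tilde m).$$

The one-particle operator is $\mathcal B=(1+\zeta)RL^\nu R^{-1}+\dot RR^{-1}$. Since $\dot\nu=(1+\zeta)L^\nu\nu$, it satisfies

$$\mathcal B\tilde m=\partial_t\tilde m,\qquad \mathcal B\varphi=\big((1+\zeta)L^\nu+\dot{\mathsf c}/\mathsf c\big)\varphi\quad\text{if }\textstyle\int\varphi=0 .\tag{5.5}$$

In both applications below, $R^{\pm1}$ are uniformly bounded on $L^2$ and $H^1$. Moreover, $\mathfrak b(h,g)=0$ when neither $h$ nor $g$ depends on $y$. By (2.3), $\mathfrak b$ therefore satisfies (3.1) with $\eta=C$. Also $|\mathfrak s(h,g)|\le C\|\nabla h\|_2\|g\|_2$.

## 6. Marginals of order at most $cN$

Put $a_n^2=\binom Nn\|g_n\|_2^2$ and $b_n^2=\binom Nn\|\nabla g_n\|_2^2$, evaluated at time $(1+\zeta)t$.

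**Proposition 8.** There are $\beta,\theta>0$ such that, if $\theta N\ge3$, then for $t\le T$, $|\zeta|\le\beta$ and $1\le n\le\theta N$,

$$a_n^2(t)+\int_0^tb_n^2\le C^n\sigma_t.\tag{6.1}$$

This does not use the last condition in (2.5). With that condition, the right side for $n=1$ can be replaced by $C\sigma_t/N$.

*Proof.* Use (5.4) with $s=0$, $\tilde m=1$, $\mathsf c=1$ and $\phi=\mu(0)$. In this proof, $P_j$ and $Q_j$ refer to Lebesgue measure.

We have the orthogonal decomposition $G=\sum_nG_n$, where $G_n=\sum_{|S|=n}g_n(x_S)$. It satisfies

$$\|G_n\|_2=a_n,\quad\|\nabla G_n\|_2=b_n,\quad\sum_j\|Q_jG_n\|_2^2=na_n^2,\quad\sum_{i\ne j}\|\nabla_iQ_jG_n\|_2^2\le nb_n^2 .$$

**Step 1: the hierarchy.** Take $h=\overline{G_n}$. By (5.5), the real part of the first and third sums in (5.4) is at most

$$-\tfrac34b_n^2+C\sqrt n\,b_n(a_n+a_{n-1}).$$

The form $\mathfrak b_{ij}$ sees only $Q_ih=Q_iQ_jh+Q_iP_jh$. By orthogonality in the other variables, $Q_iQ_jh$ interacts only with $G_{n-2}$, $G_{n-1}$ and $G_n$. By (3.1) and Cauchy–Schwarz, its total contribution is at most

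$$C\sqrt n\,b_n\sum_{l=n-2}^n(a_l+N^{-1/2}b_l).$$

The part $Q_iP_jh$ gives zero against $P_jG$. So it interacts only with $P_iQ_jG_n$ and $Q_iQ_jG_{n+1}$. The first contributes at most $C\sqrt n\,b_na_n$, because convolution by $K$ is bounded on $L^2$. The second contributes exactly

$$(1+\zeta)\frac{N-n}N\binom Nn\,n\int\nabla_1\overline{g_n}\cdot J_n,\qquad J_n(x)=\int K(x_1-y)g_{n+1}(x,y)\,dy.$$

With $a_0=1$ and $b_0=a_{-1}=b_{-1}=0$, Young's inequality gives

$$\frac d{dt}a_n^2\le-b_n^2+Cn\sum_{l=n-2}^n\Big(a_l^2+\frac{b_l^2}N\Big)+Cn\binom Nn\|J_n\|_2^2.\tag{6.2}$$

For $n\le N/2$, (2.2) and Poincaré's inequality give two bounds on the last term:

$$n\binom Nn\|J_n\|_2^2\le C\frac nN\sqrt{n+1}\,a_{n+1}b_{n+1},\qquad \|J_n\|_2\le C\|g_{n+1}\|_3.\tag{6.3}$$

**Step 2: a moving truncation.** By Lemma 6, $\|g_n\|_3\le C_0^n$ at real times up to $2T$, for some $C_0\ge1$. Define

$$B=16eC_0^2,\quad\theta_t=\theta_0e^{-\Gamma t},\quad w=\theta_t/B,\quad n_t=\lfloor\theta_tN\rfloor,\quad \mathcal E=\sum_{n=1}^{n_t}w^na_n^2 .$$

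We choose $\theta_0$ small, then $\Gamma$ large, and put $\theta=\theta_T$. Last, by (5.2) and (5.3), we choose $\beta$ so small that

$$\|g_n\|_3\le(2C_0)^n\qquad\text{for }n\ge\theta N,\ |\zeta|\le\beta.$$

Multiply (6.2) by $w^n$ and sum over $n\le n_t$. Three kinds of terms need attention.

- The terms $nb_l^2/N$ are absorbed by the dissipation when $\theta_0$ is small.
- For $n<n_t$ we have $w^nn/N\le Bw^{n+1}$. The first bound in (6.3) then contributes at most $w^{n+1}\big(\frac14b_{n+1}^2+CB^2(n+1)a_{n+1}^2\big)$.
- For $n=n_t$ we have $w^n\binom Nn\le(2e/B)^n$. The second bound in (6.3) then contributes at most $Cn2^{-n}\le C$.

Between the jumps of $n_t$, therefore,

$$\dot{\mathcal E}+\frac12\sum_{n\le n_t}w^nb_n^2\le(CB^2-\Gamma)\sum_{n\le n_t}nw^na_n^2+C\le C,$$

once $\Gamma\ge CB^2$. The jumps only decrease $\mathcal E$.

For i.i.d. data, $\mathcal E(0)=0$. In general, (5.1) gives $a_n^2(0)\le C^n\|f(0)\|^2$, so $\mathcal E(0)\le C$ for small $\theta_0$. This proves (6.1).

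**Step 3: the first correlation.** The first marginal equation reads

$$\partial_tg_1=\Delta g_1-\operatorname{div}\Big[\big(F+\tfrac{K_0}N\big)g_1+\tfrac{N-1}N\big(g_1\,K*m+m\,K*g_1+J_1\big)+\tfrac1Nm(K_0-K*m)\Big].\tag{6.4}$$

Along each ray, (6.1) gives $\int_0^t\|J_1\|_2^2\le C\int_0^t\|\nabla g_2\|_2^2\le C\sigma_t/N^2$. The $L^2$ energy estimate for (6.4) gives the improved bound. ∎

We now apply Proposition 8 with horizon $2T$, at admissible real times $t\le T$. Cauchy's formula gives $\binom Nn\|\partial_tg_n\|_2^2\le C^n/\sigma$.

The function $\|\nabla g_n\|_2^2$ is subharmonic in complex time. Average it over the disc of radius $\beta t/4$ about $t$, and use (6.1) on each ray. This gives $b_n^2(t)\le C^n$. For $n=1$, both of these bounds gain a factor $1/N$.

Since $\binom kn\le(k/N)^n\binom Nn$, summing the orthogonal series gives, for $k\le cN$,

$$\|f_k-1\|^2\le C\sigma\frac{k^2}{N^2},\qquad\|z_k\|^2\le\frac C\sigma\,\frac{k^2}{N^2}.\tag{6.5}$$

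The first bound holds on all of $[0,T]$. We take $c\le\theta/3$, so that the range of $k$ is empty unless $\theta N\ge3$.

**Lemma 9.** At admissible times and for $k\le cN$, $\|\log f_k\|^2\le C\sigma k^2/N^2$.

*Proof.* Put $e_k=\mu_k-m^{\otimes k}$. For $k\le3$ we have shown that $\|e_k\|_2\le C\sqrt\sigma/N$ and $\|e_k\|_{H^1}\le C/N$. We claim that

$$e_2=e'+e'',\qquad\|e'\|_r\le C\sqrt\sigma/N,\qquad\|e''\|_2\le C\sqrt\sigma/N^2.$$

If $\sigma=1$, this is Sobolev's inequality with $e''=0$. Otherwise the data are i.i.d. and $t<1$. Then $e_2(0)=0$ and

$$(\partial_t-\Delta)e_2=-\operatorname{div}_1\Phi_1-\operatorname{div}_2\Phi_2,$$

where $\Phi_2$ is obtained by symmetry from

$$\Phi_1=(F+K*m)(x_1)\,e_2+\tfrac{N-2}N\int\tilde K_{13}\,e_3\,dx_3+\tfrac1N(\tilde K_{11}+\tilde K_{12})(m^{\otimes2}+e_2).\tag{6.6}$$

We apply Duhamel's formula to each part.

- The first two terms are $O(t^{1/4}/N)$ in $L^2$, by (2.2). The operator $e^{t\Delta}\operatorname{div}$ maps $L^2$ to $L^r$ with norm at most $Ct^{-3/4}$. So they contribute to $e'$.
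- By (2.4), the term containing $m^{\otimes2}$ has the same divergence as a field that is $O(1/N)$ in $L^r$. It also contributes to $e'$.
- By (2.3), the remaining term has divergence $O(N^{-2})$ in $H^{-1}$. It gives $e''$.

This proves the claim.

The functions $g_1$ and $g_2$ are obtained from $e_2$ by integration and centering, so they split in the same way. For a kernel $\varphi$ of order $n\le2$ that is centered in each variable, Burkholder's inequality applied $n$ times gives

$$\Big\|\sum_{S\subset[k],\,|S|=n}\varphi(x_S)\Big\|_{(r)}\le Ck^{n/2}\|\varphi\|_{(r)}.$$

Using (6.1) for the terms of order $n\ge3$, we obtain

$$f_k-1=U'+U'',\qquad\|U'\|_{(r)}\le C\sqrt\sigma\,\frac kN,\qquad\|U''\|\le C\sqrt\sigma\Big(\frac kN\Big)^{3/2}.\tag{6.7}$$

Markov's inequality gives $\langle1_{f_k<1/2}\rangle\le C\sigma(k/N)^r$. By Hölder's inequality and (3.3),

$$\langle1_{f_k<1/2}\log^2f_k\rangle\le C\big(\sigma(k/N)^r\big)^{2/r}\sigma^{1-2/r}=C\sigma k^2/N^2.$$

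On the complement, $|\log f_k|\le2|f_k-1|$, and (6.5) applies. ∎

## 7. The full system

At level $N$ we control $f$ only in $L^{1+\gamma}$. We first prove a complex-time estimate for bounded data, and then interpolate it with the Markov property.

**Proposition 10.** At admissible times, $|\langle z_N\log f\rangle|\le C$.

*Proof.* In (5.4), take $\tilde m_t=m_{s+t}$, $\mathsf c_t=e^{-\lambda\zeta t}$ and $\phi=\psi\,m_s^{\otimes N}$. Write $g=U_t^\zeta\psi$. This linear operator has three properties.

- It is holomorphic in $\zeta$ and preserves the mean.
- For real $\zeta\ge0$ it is a contraction for $\|\cdot\|_{(1)}$, because $R_t$ is Markov.
- By (5.1), $\partial_\zeta U_t^\zeta f(s)\big|_{\zeta=0}=t\,z_N(s+t)$.

**Step 1: a weighted estimate.** Let $0\le\vartheta(t)\le\vartheta_0$, and set

$$W=e^{\vartheta\Theta/2},\qquad u=Wg,\qquad\xi=\nabla\log W.$$

We have $\omega\le C\sqrt N$, and moving one particle changes each $Y_a$ by $O(N^{-1/2})$. Hence $W$ satisfies the hypothesis of Lemma 3. Also

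$$|\xi_i|\le C\omega/\sqrt N,\qquad|\nabla_j\xi_i|\le C/N\quad(j\ne i).$$

At $\zeta=0$ we have $R=\mathrm{Id}$, so (5.4) is (1.1). Let $\mathfrak e(h,g)$ be the right side of (5.4) minus the same expression at $\zeta=0$.

The forms $\mathfrak b$ and $\mathfrak s$ are bounded and holomorphic in $\zeta$. By Schwarz's lemma, their differences from $\zeta=0$ obey the same bounds with a factor $C|\zeta|$. By (5.5), the difference of the operators $\mathcal B$ annihilates $\tilde m$ and takes values of zero integral. Poincaré's inequality then bounds its form by $C|\zeta|\,\|\nabla h\|\|\nabla g\|$ on each one-particle fibre. With Lemma 3, we obtain

$$|\mathfrak e(W^2\bar g,g)|\le C|\zeta|\big(\|\nabla u\|+\|\omega u\|\big)^2.$$

Using (2.6) for the part at $\zeta=0$,

$$\frac d{dt}\|u\|^2=-2\|\nabla u\|^2+\mathfrak q(u)+\big\langle|u|^2\big(\dot\vartheta\Theta+\vartheta D_t\Theta+2|\xi|^2+2\delta\cdot\xi\big)\big\rangle+2\operatorname{Re}\mathfrak e(W^2\bar g,g).$$

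It remains to treat $\delta\cdot\xi$ and $D_t\Theta$. If $\Psi$ is bounded, or $\Psi=K(x-\cdot)$, then (2.2) and the $L^1$ Poincaré inequality give the one-particle bound

$$|\langle(\Psi-\langle\Psi\rangle)\varphi\rangle|\le C\langle|\nabla\varphi|\rangle.\tag{7.1}$$

Apply (7.1) in $x_j$ to each term $\tilde K_{ij}\cdot\xi_i|u|^2$ with $j\ne i$. This gives

$$|\langle|u|^2\delta\cdot\xi\rangle|\le C\|u\|^2+\frac CN\sum_{i\ne j}\big\langle|\nabla_j(\xi_i|u|^2)|\big\rangle\le C\|u\|^2+C\|\omega u\|\|\nabla u\|.$$

Next,

$$D_tY_a=N^{-1/2}\sum_j\big((v\cdot\nabla\phi_a)(x_j)-\langle v\cdot\nabla\phi_a\rangle\big).$$

Applying (7.1) with $\varphi=Y_a|u|^2$ gives the same bound for $|\langle|u|^2D_t\Theta\rangle|$.

Together with Lemma 4, these estimates give, for $|\zeta|\le\beta_1$ with $\beta_1$ small,

$$\frac d{dt}\|u\|^2\le\big\langle|u|^2\big(\dot\vartheta\Theta+C_2(1+\Theta)\big)\big\rangle.\tag{7.2}$$

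Take $\vartheta=\vartheta_0-C_2t$ and $\tau=\min(1,\vartheta_0/(2C_2))$. Since $\langle e^{\vartheta_0\Theta}\rangle\le2$,

$$\|\omega\,U_t^\zeta\psi\|\le C\|\psi\|_\infty\qquad(t\le\tau,\ |\zeta|\le\beta_1).\tag{7.3}$$

This extends to bounded measurable $\psi$ by approximation.

**Step 2: i.i.d. data and $t\le\tau$.** Take $s=0$ and $\psi=1$. Inequality (7.2) with $\vartheta=0$, combined with (7.3), gives

$$\|U_t^\zeta1-1\|^2=\|U_t^\zeta1\|^2-1\le Ct.$$

Cauchy's formula gives $\|z_N\|\le Ct^{-1/2}$. By (3.3), $\|\log f\|\le Ct^{1/2}$. The claim follows in this case.

**Step 3: the remaining times.** Let $\tau'=\tau$ for i.i.d. data and $\tau'=\min(\tau,t_0)$ otherwise. For $t\ge\tau'$, take $s=t-\tau'$. Split $f(s)=\sum_{j\ge0}\psi_j$, where

$$\psi_0=f1_{f\le1},\qquad\psi_j=f1_{2^{j-1}<f\le2^j}\quad(j\ge1).$$

Put $\Phi_j(\zeta)=U_{\tau'}^\zeta\psi_j$. By (7.3), $\|\Phi_j\|\le C2^j$ on the disc $|\zeta|\le\beta_1$. By the Markov property and (3.3), $\|\Phi_j\|_{(1)}\le C2^{-\gamma j}$ on $[0,\beta_1]$.

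By (5.3), $\|\Phi_j\|_{(1)}\le C2^{-\gamma j/2}$ on a smaller disc that does not depend on $j$. Interpolating between $L^1$ and $L^2$, we find $p\in(1,2)$ with $\|\Phi_j\|_{(p)}\le C2^{-\gamma j/4}$ on that disc.

Cauchy's formula and summation over $j$ give $\|z_N\|_{(p)}\le C$. Finally, $\|\log f\|_{(p')}\le C$ by (3.3), and Hölder's inequality concludes. ∎

## 8. Proof of Theorem 1(a) and (c)

The bound on $\chi_k^2$ is (6.5). The bound on $H_k$ follows from $H_k\le\chi_k^2$ for $k\le cN$, and from $H_k\le H_N\le C$ for larger $k$.

Fix an admissible time. By (2.6), Lemma 4 and (3.3),

$$\dot H_N=-I_N+\mathfrak q(\sqrt f)\le-\tfrac12I_N+C.$$

Lemma 7 and Proposition 10 give $I_N\le C$. Since $I_k\le I_N$, this settles all $k\ge k_1:=\lfloor c'N\rfloor$, for any fixed $c'>0$.

Let $k<k_1$, with $c'\le c/2$ small. Apply (2.6) to $f_k$, with the drift (2.7) and $h=\log f_k$.

For the first term of (2.7), use Lemma 3 with $n=k$, $W=\omega=1$ and both arguments equal to $\sqrt{f_k}$. Condition (3.1) holds by (2.3). Including the terms $j=i$, the contribution is at most

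$$C\frac kN\sqrt{I_k}\,\big(\sqrt{I_k}+1\big)\le\tfrac14I_k+C\frac{k^2}{N^2}.$$

The second term of (2.7) contributes at most $\frac14I_k$ plus the left side of (4.1). Hence

$$\tfrac12I_k\le-\dot H_k+\tfrac14I_{k+1}+C\frac{k^2}{N^2}.$$

By Lemma 7, (6.5) and Lemma 9,

$$-\dot H_k\le\|z_k\|\,\|\log f_k\|\le Ck^2/N^2.$$

Thus $I_k\le\frac12I_{k+1}+Ck^2/N^2$. Iterating up to $k_1$, where the bound is already known, gives

$$I_k\le\frac C{N^2}\sum_{j\ge0}2^{-j}(k+j)^2\le C\frac{k^2}{N^2}.\qquad∎$$

## 9. Proof of Theorem 1(b)

We show that (2.5) holds at every time with a single constant $M$. The estimates already proved can then be applied on each interval $[s,s+2]$ with $t_0=1$. Their constants are independent of $s$ by Lemma 2.

**The interaction becomes small.** Since $m_t\to1$ in $C^1$, after some time $T_0$ we have $\frac12\le m\le2$ and $\|A\|_q\|\nabla\log m\|_\infty\le\varepsilon_*$. Apply Lemma 3 to the whole kernel $\kappa$ of (2.4). After an integration by parts, the terms $j=i$ in $\mathfrak q(h)$ are at most $C\|\nabla m\|_\infty\|h\|^2$. Enlarging $T_0$, we get

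$$|\mathfrak q(h)|\le\varepsilon(\|\nabla h\|^2+\|h\|^2)\quad(t\ge T_0),\qquad\varepsilon=C_{d,q}\,\varepsilon_*.$$

**Moments.** For $|p|\le4$ and $\varepsilon\le\frac12$, (3.5) becomes

$$\dot Z\le\frac{\dot p}p\big(\operatorname{Ent}(h^2)+Z\log Z\big)-2\frac{p-1}p\|\nabla h\|^2+5\varepsilon Z.$$

Start at time $T_0$ from $p=1+\gamma$ or $p=-\gamma$, and take $\dot p=c(p-1)$ with $c$ small. The logarithmic Sobolev inequality gives $\dot Z\le CZ(1+\log Z)$. So $p$ reaches $\pm4$ in bounded time, with $Z$ bounded. From then on keep $p$ fixed, so that

$$\dot Z\le-\|\nabla h\|^2+5\varepsilon Z.$$

If $h\le4$ on a set of $m^{\otimes N}$-measure at least $c_0$, Poincaré's inequality gives $Z\le C(d,c_0)(1+\|\nabla h\|^2)$.

For $p=4$, the set $\{f\le2\}$ has measure at least $\frac12$. If $\varepsilon$ is small in terms of $d$, it follows that $\langle f^4\rangle$ stays bounded, and is at most a constant $C_d$ after a bounded time.

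The Paley–Zygmund inequality then shows that $\{f\ge\frac12\}$ has measure at least $c_d>0$. So the same argument applies to $p=-4$.

Thus $\langle f^4+f^{-4}\rangle\le C$ for all $t\ge T_1$, with $T_1$ independent of $N$. This gives (3.4) at all times, and the first condition of (2.5) for $t\ge T_1$. Lemma 6 then gives the third condition. Only base times $s\ge T_1$ are needed, since Section 8 covers $[0,T_1+1]$.

**The first marginal.** By (6.1), restarted at $s\ge T_1$,

$$\int_s^{s+1}\|\nabla g_2\|_2^2\le C/N^2.$$

Test (6.4) with $g_1$. The divergence-free fields $F$, $K_0$, $K*1$ and $K_1*g_1$ do not contribute. The remaining quadratic terms are at most

$$\big(C\|m-1\|_\infty+\|K_2\|_1\big)\|g_1\|_2\|\nabla g_1\|_2.$$

For large times, therefore,

$$\frac d{dt}\|g_1\|_2^2\le-c\|g_1\|_2^2+C\|\nabla g_2\|_2^2+CN^{-2}.$$

Hence $\sup_t\|g_1\|_2\le C/N$. When $\theta N<3$, this bound already follows from $\|\mu_1\|_3\le C$. This is the last condition of (2.5). ∎

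## 10. Proof of Theorem 1(d)

Consider the bounded function

$$\Psi(x,y)=K(x-y)\cdot\big(\nabla\log m_0(x)-\nabla\log m_0(y)\big).$$

Its partial means under $m_0$ are continuous. Its limit at a diagonal point $(x,x)$ depends on the direction of approach, unless $\nabla^2\log m_0(x)$ is a scalar matrix. By Fourier expansion, that Hessian is scalar everywhere only if $m_0$ is constant.

Hence $Q_xQ_y\Psi\ne0$. So there is a smooth $\varphi$, centered in each variable under $m_0$, with $\int\varphi\Psi\,m_0^{\otimes2}\ne0$.

Testing the equation for $e_2$ with $\varphi$, and using the bounds after (6.6), gives

$$N\frac d{dt}\int\varphi\,e_2=-\int\varphi\Psi\,m_0^{\otimes2}+O(t^{1/4}+N^{-1}).$$

Since $\varphi$ is centered and $m_t-m_0=O(t)$, we also have $\int\varphi(e_2-g_2)=O(t^{3/2}/N)$. So $\|g_2\|_2\ge ct/N$ for small $t$ and large $N$. By orthogonality, $\|f_k-1\|\ge c_tk/N$ for $k\ge2$.

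Let $2\le k\le c_t'N$ with $c_t'$ small, and decrease $c_t$ as needed. By (6.7), $\|U'\|\ge c_tk/N$. Interpolating $L^2$ between $L^1$ and $L^r$ gives $\|U'\|_{(1)}\ge c_tk/N$. Hence $\|f_k-1\|_{(1)}\ge c_tk/N$.

This lower bound survives removal of the mollification, because the Fisher bound makes the convergence strong in $L^1$. Pinsker's inequality gives $H_k\ge c_tk^2/N^2$. Monotonicity of $H_k$ in $k$ extends this to all $k\le N$. The logarithmic Sobolev inequality gives the same lower bound for $I_k$. ∎
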